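\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title[Small quotients of direct products]
{Small quotients of direct products,\\
and a short proof of a theorem of Bergman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an infinite field, and $B$ a homomorphic image of a direct
product of not necessarily associative $k$-algebras. Bergman
\cite[Theorem~8]{B} showed that if $\dim_k B$ is less than $\card(k)$,
respectively $2^{\aleph_0}$, then the induced map to $B$ modulo its
annihilator factors through finitely many ultraproducts, by
$\card(k)^+$-complete, respectively countably complete, ultrafilters.

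A short self-contained proof is given in
\S\S\ref{S.ker}--\ref{S.main}. The hardest ingredient of the
original proof, the construction of a continuum-dimensional space of
sequences whose nonzero members have finitely many zeros, is replaced
by the pigeonhole principle. The bound $2^{\aleph_0}$ improves to
$\card(k)^{\aleph_0}$ at no cost.

The argument is carried out for modules. It also yields the two other
theorems of~\cite{B}, on algebras over valuation rings and on
dimensions of reduced powers of division rings.
\end{abstract}
\maketitle

\section{Kernels of maps on direct powers}\label{S.ker}

We begin with our conventions.

\begin{definition}\label{D}
Base rings are associative and unital, and modules are left modules.
The blocks of a \emph{partition} may be empty.

Let $A=\prod_{i\in I}A_i$ be a product of $R$-modules. The ring $R^I$
acts on $A$ coordinatewise. For $a\in A$ and $J\subseteq I$, we write
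$a_J$ for the element equal to $a$ on $J$ and to $0$ elsewhere. The
\emph{support} of $a$ is $\{i\mid a_i\neq0\}$. For an ultrafilter $\U$
on $I$, the \emph{ultraproduct} $A/\U$ is the quotient of $A$ by the
elements whose support is not in $\U$.

An ultrafilter is \emph{$\kappa$-complete} if it is closed under
intersections of fewer than $\kappa$ sets; \emph{countably complete}
means $\aleph_1$-complete. An infinite cardinal $\lambda$ is
\emph{measurable} if it carries a nonprincipal $\lambda$-complete
ultrafilter.
\end{definition}

Our dimension hypotheses will be used only to obtain the following
condition on an $R$-module $V$ and an uncountable cardinal $\kappa$.
\begin{equation}\label{d.ker}
\parbox{0.86\linewidth}{If $\card(S)<\kappa$, then the kernel of every
$R$-linear map $g:R^S\to V$ contains an element all but finitely many
of whose coordinates are invertible.}
\end{equation}

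\begin{lemma}\label{L.ker}
A vector space $V$ over an infinite field $R=k$
satisfies~\eqref{d.ker} in each of the following cases.

\textup{(i)} $\dim_kV<\card(k)$ and $\kappa=\card(k)^+$.

\textup{(ii)} $\dim_kV<\card(k)^{\aleph_0}$ and $\kappa=\aleph_1$.
\end{lemma}

\begin{proof}
Suppose first that $\dim_kV<\card(k)$. We use rational functions, as in
\cite[Lemma~5]{BN}. In either case we may assume $S\subseteq k$.
For $c\in k$, define $p_c\in k^S$ by $p_c(s)=(s-c)^{-1}$, reading
$0^{-1}$ as $0$. The family $(g(p_c))_{c\in k}$ is linearly dependent,
so some nontrivial combination $\sum\lambda_cp_c$ lies in $\ker(g)$.
Off a finite set, it agrees with the rational function
$\sum\lambda_c/(t-c)$, which is nonzero because it has a pole. Hence it
has only finitely many zeros.

Otherwise we are in case~(ii), and $\dim_kV\geq\card(k)$, so that
\[
\card(V)\ =\ \dim_kV\ <\ \card(k^\omega).
\]
We may assume $S\subseteq\omega$. Choose a one-to-one map $\varphi$ from
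the set of finite sequences in $k$ into $k$, and for $r\in k^\omega$
define $u_r\in k^S$ by $u_r(n)=\varphi(r_0,\dots,r_n)$. By the pigeonhole
principle, $g(u_r)=g(u_{r'})$ for some $r\neq r'$. Then $u_r-u_{r'}$ lies
in $\ker(g)$, and is nonzero from the first place where $r$ and $r'$
differ onward.
\end{proof}

\section{Ultrafilters, and submodules of direct products}\label{S.mod}

The ultrafilters we want will come from a familiar argument about atoms
in Boolean algebras.

\begin{lemma}\label{L.atoms}
Let certain subsets of a set $I$, including $\emptyset$, be called
\emph{null}, and let the null sets be closed under subsets and finite
unions. Suppose there is no infinite family of pairwise disjoint
non-null sets. Then there are pairwise disjoint sets
$I_0,\dots,I_{n-1}\subseteq I$ $(n\geq0)$ such that each
\[
\U_m\ =\ \{J\subseteq I\mid J\cap I_m\text{ is not null}\}
\]
is an ultrafilter, and a set is null if and only if it belongs to no
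$\U_m$.
\end{lemma}

\begin{proof}
If $I$ is null, take $n=0$. Assume it is not. Call a non-null set an
\emph{atom} if it cannot be split into two disjoint non-null sets.
A non-null set that is not a finite disjoint union of atoms splits into
two non-null sets, one of which is again not such a union. Setting the
other aside and repeating, we would get infinitely many disjoint
non-null sets. So $I$ is a disjoint union of atoms $I_0,\dots,I_{n-1}$.

For each $J\subseteq I$, exactly one of $I_m\cap J$ and $I_m-J$ is null.
Thus $\U_m=\{J\mid I_m-J\text{ is null}\}$ is a filter containing exactly
one of each pair of complementary sets, that is, an ultrafilter.
Finally, $J$ is null if and only if every $J\cap I_m$ is.
\end{proof}

We shall use the standard fact that an ultrafilter $\U$ is
$\kappa$-complete if it contains a block of every partition of $I$ into
fewer than $\kappa$ sets. (Given a well-ordered family of fewer than
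$\kappa$ members of $\U$, sort the points of $I$ by the first member that
omits them. The only block that can lie in $\U$ is the set of points
omitted by none.)

\begin{proposition}\label{P}
Let $A=\prod_IA_i$ be a product of $R$-modules, $M$ an $R^I$-submodule of
$A$, and $\kappa$ an uncountable cardinal such that $V=A/M$
satisfies~\eqref{d.ker}. Call $J\subseteq I$ null if $a_J\in M$ for all
$a\in A$.

Then there are $\kappa$-complete ultrafilters $\U_0,\dots,\U_{n-1}$ on $I$
such that the null sets are exactly the sets belonging to no $\U_m$.
Moreover, the natural map
\[
\pi:A\ \to\ A/\U_0\times\dots\times A/\U_{n-1}
\]
is surjective, and $\ker(\pi)\subseteq M$.
\end{proposition}

\begin{proof}
We first show the following.
\begin{equation}\label{d.tail}
\parbox{0.86\linewidth}{For every $a\in A$ and every partition
$(J_s)_{s\in S}$ of $I$ with $\card(S)<\kappa$, there is a finite
$E\subseteq S$ such that $a_K\in M$, where $K=\bigcup_{s\notin E}J_s$.}
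\end{equation}
Regard each $u\in R^S$ as the element of $R^I$ with value $u(s)$ on
$J_s$. Applying~\eqref{d.ker} to the map $u\mapsto ua+M$, we get a $u$
with $ua\in M$ which is invertible off a finite set $E\subseteq S$.
Multiplying $ua$ by the element of $R^I$ equal to $u^{-1}$ on $K$ and to
$0$ elsewhere gives $a_K\in M$.

Since $M$ is closed under the maps $a\mapsto a_J$, the null sets are
closed under subsets and finite unions. Suppose $J_0,J_1,\dots$ were
disjoint and non-null. Enlarge $J_0$ so that they partition $I$.
Choosing coordinates on each block separately, we find a single $a\in A$
with $a_{J_s}\notin M$ for all $s$. But~\eqref{d.tail} gives
$a_{J_s}=(a_K)_{J_s}\in M$ for $s\notin E$, a contradiction.
So Lemma~\ref{L.atoms} applies; let $I_m$ and $\U_m$ be as there.

To see that $\U_m$ is $\kappa$-complete, take a partition $(J_s)$ of $I$
into fewer than $\kappa$ sets, and an element $a\notin M$ with support in
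$I_m$. By~\eqref{d.tail}, $a$ is congruent modulo $M$ to a finite sum of
elements $a_{J_s}$. One of these lies outside $M$, and for that $s$ the
set $J_s\cap I_m$ is not null. Thus $J_s\in\U_m$.

The map $\pi$ is surjective because coordinates can be prescribed
independently on the disjoint sets $I_m\in\U_m$. An element of
$\ker(\pi)$ has support in no $\U_m$. Its support is therefore null, so it
lies in $M$.
\end{proof}

(Bergman's criteria for a filter $\F$ to be a finite intersection of
ultrafilters \cite[Lemmas~3 and~4]{B} have not been used. Their
substantive implications follow from Lemma~\ref{L.atoms}, on calling $J$
null when $I-J\in\F$. Indeed, if every countably infinite partition has a
null block, the lemma gives $\F=\bigcap\U_m$. If every partition into
fewer than $\kappa$ sets, $\kappa$ uncountable, has finitely many blocks
with union in $\F$, then the same applies, and each $\U_m$ contains one of
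those blocks, so is $\kappa$-complete.)

\section{The main theorem of \cite{B}}\label{S.main}

An \emph{algebra} over a commutative ring is a module with a bilinear
multiplication, on which no further condition is imposed. For an algebra
$B$, let $Z(B)$ be the ideal $\{b\in B\mid bB=Bb=0\}$.

Bergman and Nahlus \cite[Theorem~9]{BN} showed that a homomorphism from
$\prod_IA_i$ onto an algebra $B$ of small dimension depends, modulo
$Z(B)$, on only finitely many coordinates, provided $I$ is not too large.
Bergman \cite[Theorem~8]{B} treated arbitrary $I$ by applying that result
to partitions of $I$ and invoking his criteria on filters. His hypotheses
were $\dim_kB<\card(k)$ and $\dim_kB<2^{\aleph_0}$. These imply~(i)
and~(ii) below, respectively, so the following statement contains his.

\begin{theorem}[{cf.\ \cite[Theorem~8]{B}}]\label{T.main}
Let $k$ be an infinite field, and $f:A=\prod_IA_i\to B$ a surjective
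homomorphism of $k$-algebras. Assume one of the following.

\textup{(i)} $\dim_kB/Z(B)<\card(k)$ and $\kappa=\card(k)^+$.

\textup{(ii)} $\dim_kB/Z(B)<\card(k)^{\aleph_0}$ and $\kappa=\aleph_1$.

\noindent
Then for some $\kappa$-complete ultrafilters $\U_0,\dots,\U_{n-1}$ on $I$,
the induced map $A\to B/Z(B)$ is a composite of algebra homomorphisms
\[
A\ \to\ A/\U_0\times\dots\times A/\U_{n-1}\ \to\ B/Z(B),
\]
the first being the natural map.

If, moreover, no measurable cardinal $\lambda$ satisfies
$\kappa\leq\lambda\leq\card(I)$, then $A\to B/Z(B)$ factors through the
projection to a finite subproduct, and $f=f_1+f_0$, where $f_1:A\to B$ is
a homomorphism factoring through that projection and $f_0:A\to Z(B)$ is a
homomorphism.
\end{theorem}

\begin{proof}
Let $M=f^{-1}(Z(B))$. As $f$ is surjective, $a\in M$ if and only if
$f(ax)=f(xa)=0$ for all $x\in A$. For $u\in k^I$ we have
\[
(ua)x\ =\ a(ux),\qquad x(ua)\ =\ (ux)a,
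\]
so $M$ is a $k^I$-submodule of $A$. By Lemma~\ref{L.ker},
$A/M\cong B/Z(B)$ satisfies~\eqref{d.ker}. The map $\pi$ of
Proposition~\ref{P} is then a surjective algebra homomorphism with kernel
in $M$, which gives the factorization.

For the last assertion, recall that if $I$ carries a nonprincipal
$\kappa$-complete ultrafilter, then some measurable $\lambda$ satisfies
$\kappa\leq\lambda\leq\card(I)$ \cite[Proposition~4.2.7]{CK}. So under the
added hypothesis the $\U_m$ are principal. Let $E$ be the finite set of
points at which they are concentrated. Then $I-E$ is null, and we take
$f_1(a)=f(a_E)$ and $f_0(a)=f(a_{I-E})$.
\end{proof}

\emph{Remark}: The inequality in~(ii) cannot be made weak. The algebra
$B=k^\omega$ has $Z(B)=0$ and dimension at most $\card(k)^{\aleph_0}$.
Its identity map does not factor as above, since any finitely many
ultrafilters on $\omega$ all omit some singleton.

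\section{Two further applications}\label{S.more}

The proof of the main theorem is now complete. To obtain the other two
theorems of~\cite{B}, we need only check~\eqref{d.ker} over two other
kinds of ring.

\subsection{Valuation rings}
Over a commutative domain, let $\rk(V)$ denote the cardinality of a
maximal linearly independent subset of a module $V$.

\begin{theorem}[{cf.\ \cite[Theorem~9]{B}}]\label{T.val}
Theorem~\ref{T.main} remains true for algebras over a commutative
valuation ring $R$ with infinite residue field $k$, if $B$ is torsion-free
and $\dim_k$ is replaced by $\rk$.
\end{theorem}

\begin{proof}
The module $V=B/Z(B)$ is torsion-free, since for $0\neq r\in R$ the
equations $rbx=rxb=0$ in $B$ imply $bx=xb=0$. Given a linear map
$g:R^S\to V$ with $\card(S)<\kappa$, let $W$ be the image of $\ker(g)$
in $k^S$. We claim that $\dim_kk^S/W\leq\rk(V)$.

Lift a basis of $k^S/W$ to elements $u_\beta\in R^S$, and suppose there
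were a nontrivial relation $\sum r_\beta\,g(u_\beta)=0$. One of the
nonzero coefficients divides all the others. Cancelling it, we may assume
some $r_\beta=1$. Passing to $k^S/W$ then gives a nontrivial relation on
our basis. So the $g(u_\beta)$ are independent, proving the claim.

Lemma~\ref{L.ker}, applied to $k^S\to k^S/W$, gives an element of $W$ with
finitely many zeros. A preimage in $\ker(g)$ is invertible at all other
coordinates. Thus~\eqref{d.ker} holds, and the proof of
Theorem~\ref{T.main} applies with $R^I$ in place of $k^I$.
\end{proof}

\subsection{The Erd\H{o}s--Kaplansky Theorem for reduced powers}
For a division ring $D$ and a filter $\F$ on $I$, let $D^I/\F$ be the
quotient of $D^I$ by the ideal of elements that vanish on a member of
$\F$. In the noncommutative case we replace rational functions by a
recursion. It is a variant of those in \cite[Chapter~IX]{J} and
\cite[\S6]{B}, which builds one vector instead of a matrix.

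\begin{theorem}[{\cite[Theorem~11]{B}}]\label{T.EK}
Let $D$ be an infinite division ring. Unless $\F$ is an intersection of
finitely many $\card(D)^+$-complete ultrafilters, the left and right
dimensions of $D^I/\F$ both equal its cardinality.
\end{theorem}

\begin{proof}
By symmetry we need only consider $V=D^I/\F$ as a left vector space. If
$\dim V\geq\card(D)$, then $\dim V=\card(V)$. So suppose
$\dim V<\card(D)$. We shall verify~\eqref{d.ker} for $\kappa=\card(D)^+$.
Proposition~\ref{P}, whose null sets are here the complements of members
of $\F$, will then give $\F=\U_0\cap\dots\cap\U_{n-1}$ with each $\U_m$
$\kappa$-complete.

Let $g:D^S\to V$ be linear, with $S$ a cardinal $\leq\card(D)$. Choose
$Y\subseteq D^S$ of cardinality $<\card(D)$ whose image spans $g(D^S)$.
We define $z\in D^S$ recursively. At step $s$, consider the pairs $(E,T)$
of finite sets $E\subseteq Y$, $T\subseteq\{t\mid t<s\}$ for which there
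exist $d_t\in D$ with
\[
y(s)\ =\ \sum_{t\in T}y(t)\,d_t\qquad\text{for all }y\in E.
\]
Fix one such family $(d_t)$ for each pair. There are fewer than
$\card(D)$ pairs, so we can choose $z(s)$ different from all the
corresponding sums $\sum_{t\in T}z(t)\,d_t$.

Some left linear combination $w$ of a finite set $E\subseteq Y$ satisfies
$z-w\in\ker(g)$. Suppose $z$ and $w$ agreed at more than $\card(E)$ points
$s$. The vectors $(y(s))_{y\in E}$ at those points would be dependent in
the right vector space $D^E$. So the vector at one such point $s$ would be
a right combination of those at a finite, possibly empty, set $T$ of
earlier such points. With the $d_t$ fixed for $(E,T)$ at step $s$, we
would get
\[
z(s)\ =\ w(s)\ =\ \sum_{t\in T}w(t)\,d_t\ =\ \sum_{t\in T}z(t)\,d_t,
\]
contrary to the choice of $z(s)$. Hence $z-w$ has only finitely many
zeros, proving~\eqref{d.ker}.
\end{proof}

\section{Comparison with earlier arguments}\label{S.compare}

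The proof of Theorem~8 in~\cite{B} rests on Lemmas~2--5 and
Corollaries~6--7 of that paper, together with \cite[Theorem~9]{BN}. The
continuum case of the latter depends on \cite[Lemma~6]{BN}, due to
J.~Bell, which constructs a subspace of $k^\omega$ of dimension
$2^{\aleph_0}$ whose nonzero members have finitely many zeros. That
construction divides infinite fields into two classes. It treats one by
extending valuations and estimating integer parts, and the other by chains
of subfields and determinants.

The main simplification here is that no such subspace is needed. When
rational functions do not suffice, the dimension of $V$ equals its
cardinality. One then needs only to separate pairs of sequences, rather
than control all their linear combinations. (We do not recover Bell's
lemma itself.) The second simplification is to work with the
$R^I$-submodule $M$ throughout. Statement~\eqref{d.tail} then gives both
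the finiteness and the completeness of the family of ultrafilters, without
a preliminary theorem for small index sets. It also makes Bergman's three
theorems cases of one proposition.

Several ingredients are borrowed. The rational functions, and the idea of
moving scalars from one factor of a product to the other, come from
\cite[Lemmas~5 and~2]{BN}. Testing a map against partitions of $I$ is the
method of~\cite{B}, and occurs earlier in the theory of slender modules.
Our atoms resemble the ``nuggets'' in the proof of \cite[Lemma~7]{BN}.
Coding initial segments is the classical way to produce almost disjoint
families, and a similar count is used in \cite[\S6]{B} to estimate the
size of reduced powers of a countable set.

Finally, Maalouf~\cite{M} has strengthened some results of~\cite{BN}
and~\cite{B}. I know that paper only from the description in
\cite[\S1]{B2}, so I have not compared proofs with it, and I claim no
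priority for the bound $\card(k)^{\aleph_0}$.

\end{document}
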